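\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\ov{\overline}
\def\un{\underline}
\def\sr{\mathsf r}
\def\sll{\mathsf l}
\def\sm{\mathsf m}

\begin{document}
\title[Critical mass for hyperbolic chemotaxis]{The critical mass of a hyperbolic chemotaxis model on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the critical mass of a semilinear hyperbolic-parabolic chemotaxis system on a network, in the limit of slow cells and weakly permeable nodes. It is given by an explicit formula involving the Green function of the chemoattractant. Below it, all admissible solutions are global. Above it, and near every smooth state which violates the subcharacteristic condition, we construct solutions which blow up in finite time at the self-similar rate.
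\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large solutions of a model for cells which move with finite speed along the fibres of a scaffold, and are attracted by a chemical that they secrete. On each fibre the model is
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_t+\lambda v_x=0,\\[2pt]
v_t+\lambda u_x=u\phi_x-\beta v,\\[2pt]
\phi_t=D\phi_{xx}+au-b\phi .
\end{array}\right.
\end{equation}
Here $u$ is the cell density, $\lambda v$ is the cell flux and $\phi$ is the concentration of the chemoattractant. The constants $\lambda,\beta,D,a,b$ are the speed, the friction, the diffusivity, and the rates of production and degradation.

Systems of this type go back to Segel \cite{Se} and to Greenberg and Alt \cite{GA}. The stability of constant states on the line and on an interval was studied in \cite{GMNR}. Guarguaglini and Natalini \cite{GN} posed \eqref{eq} on a network with dissipative transmission conditions, and proved global existence for data which are small in $H^1\times H^1\times H^2$. Stationary solutions, asymptotic behaviour and nonhomogeneous boundary conditions were treated in \cite{G1,G2}, also for small data. The parabolic Keller--Segel system on a network has global solutions of every mass \cite{CC}. In contrast, the simulations of \cite{BNR} indicate that solutions of \eqref{eq} of moderate size can blow up. This raises two questions: where is the threshold, and what happens at the singularity?

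The densities $u^\pm=(u\pm v)/2$ of the cells moving to the right and to the left satisfy
\begin{equation}\label{pm}
u^\pm_t\pm\lambda u^\pm_x=\mp\Big(\frac{\beta-\phi_x}2\,u^+-\frac{\beta+\phi_x}2\,u^-\Big).
\end{equation}
The turning rates are nonnegative exactly when $|\phi_x|\le\beta$. This is the subcharacteristic condition of relaxation theory \cite{Wh,Liu}. Nonnegative rates lead to global existence, as in the work of Hillen and Stevens \cite{HS}. Hillen and Levine \cite{HL} found blow-up together with negative rates in a related model, with a different law for the signal.

Our aim is to show that, for slow cells, the subcharacteristic condition is the true threshold of regularity for \eqref{eq}. Take any smooth state, supported inside the arcs, which violates it at one point. We prove that for small $\lambda$ there are data as close as we wish to this state in $W^{1,\infty}$, with the same mass and with $u^\pm\ge0$, whose solutions blow up at a finite time $T$ with
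$$\|\phi_x(t)\|_\infty\asymp (T-t)^{-1},\qquad \|u(t)\|_\infty\asymp (T-t)^{-2}.$$
Together with a matching global existence theorem, this identifies the limit of the critical mass as the speed and the permeability of the nodes tend to zero. On an interval, and on every network with constant $D,\beta$ and at least one external arc, the limit is $D\beta/a$. We know of no earlier determination of this threshold or of the blow-up rate.

On the scale $\lambda$, a primitive $m$ of the density solves $m_{tt}-m_{yy}=-mm_y$ up to smaller terms. Escudero \cite{Es} proved large data blow-up for a damped version of this equation. Ghoul, Liu and Masmoudi \cite{GLM} found its self-similar solutions explicitly and proved the stability of a family of them in the backward light cone. Our reference profile is one of theirs. These results do not transfer to \eqref{eq}. The chemical has infinite speed of propagation, so the solution must also be controlled outside the cone, and the singularity must be reached from an arbitrarily small perturbation.

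We therefore prescribe one characteristic variable near the singular point, and the other at $t=0$. The resulting problem is an evolution in space, and this evolution preserves order where the subcharacteristic condition fails. It is the counterpart of the monotonicity in time which holds under that condition \cite{Na}. The idea of prescribing the behaviour at the singularity is classical \cite{Me,KL}, and so is the use of high order approximate solutions to follow an instability \cite{Gr}.

Section 2 states the problem, and Section 3 collects the properties of the transmission conditions. Sections 4 and 5 treat local and global existence. In Section 6 we reduce the construction of singular solutions to a steering problem, which is estimated in Section 7. The blow-up theorem and the formula for the critical mass are proved in Section 8.

\section{Statement of the problem}

Let $\A$ be the set of arcs $I_i=[0,L_i]$ of a finite connected oriented graph. Functions and function spaces on $\A$ are defined arc by arc, with no continuity at the nodes. We omit the index $i$ when possible.

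On $I_i$ we consider \eqref{eq} with positive coefficients $\lambda_i,\beta_i,D_i,a,b$. At the external points of the graph we impose
\begin{equation}\label{bc}
v=0,\qquad \phi_x=0 .
\end{equation}
At a node $N$, put $\sigma_i=1$ for the incoming arcs and $\sigma_i=-1$ for the outgoing ones. The transmission conditions are those of \cite{GN}:
\begin{align}
\sigma_iD_i\phi_{ix}(N)&=\sum_j\alpha_{ij}\big(\phi_j(N)-\phi_i(N)\big),\label{KC}\\
\sigma_i\lambda_iv_i(N)&=\sum_jK_{ij}\big(u_i(N)-u_j(N)\big).\label{TC}
\end{align}
The indices run over the arcs meeting at $N$. The coefficients $\alpha_{ij},K_{ij}$ are symmetric and nonnegative, and may depend on $N$. The total mass $M=\int_\A u\,dx$ is conserved.

We write
$$\lambda_i=\ep\bar\lambda_i\quad(0<\ep\le1),\qquad \kappa=\max_{N,i}\frac1{\lambda_i}\sum_{j\ne i}K_{ij}.$$
The graph and the numbers $\bar\lambda_i,\beta_i,D_i,a,b,\alpha_{ij}$ are fixed, while $\ep$ and the $K_{ij}$ vary. A single interval is allowed, and then $\kappa=0$. In the usual diffusive scaling the $K_{ij}$ are comparable to the cell diffusivities $\lambda_i^2/\beta_i$, so that $\kappa=O(\ep)$.

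Let $A\phi=D\phi_{xx}-b\phi$, with domain the functions of $H^2(\A)$ which satisfy the conditions on $\phi$ in \eqref{bc} and \eqref{KC}. Let $\G=(-A)^{-1}$, and let $G(x,y)$ be its kernel. We call an initial datum \emph{admissible} if $u_0,v_0\in H^1(\A)$ satisfy \eqref{bc} and \eqref{TC}, and
\begin{equation}\label{adm}
|v_0|\le u_0,\qquad \phi_0=a\,\G u_0 .
\end{equation}
Thus both populations $u^\pm_0$ are nonnegative, and the chemical starts in equilibrium with them. The \emph{critical mass} is
$$M_c=\sup\{M:\ \text{all admissible data of mass at most $M$ have global solutions}\}.$$
Define $M_*$ by
\begin{equation}\label{Mstar}
\frac1{M_*}=\max_i\ \frac a{\beta_i}\ \sup_{x\in I_i,\ y\ne x}|\pa_xG(x,y)|,
\end{equation}
where $y$ ranges over the whole network. We shall prove that
$$M_c\longrightarrow M_*\qquad\text{as }\ \ep+\kappa\to0 .$$

\section{Transmission conditions}

We begin with the cells. At a node, let $u_i^{\rm in}=(u_i+\sigma_iv_i)/2$ and $u_i^{\rm out}=(u_i-\sigma_iv_i)/2$. Put $\Lambda=\mathrm{diag}(\lambda_i)$ and $(\mathsf Kw)_i=\sum_jK_{ij}(w_i-w_j)$. Then \eqref{TC} becomes
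$$u^{\rm out}=\mathsf S\,u^{\rm in},\qquad \mathsf S=(\Lambda+\mathsf K)^{-1}(\Lambda-\mathsf K).$$
At an external point $u^{\rm out}=u^{\rm in}$.

\begin{lemma}\label{scat}
If $\kappa\le1$, then $\mathsf S_{ij}\ge0$ and $\sum_i\lambda_i\mathsf S_{ij}=\lambda_j$. If also $u^{\rm in}\ge0$, then
$$\sum_i|\lambda_iv_i(N)|\le4\kappa\sum_i\lambda_iu_i^{\rm in}.$$
\end{lemma}
\begin{proof}
The matrix $\Lambda+\mathsf K$ is strictly diagonally dominant, with positive diagonal and nonpositive entries elsewhere. Hence its inverse is nonnegative. The matrix $\Lambda-\mathsf K$ is nonnegative because $\kappa\le1$. The columns of $\mathsf K$ have zero sum, so $\sum\lambda_iu_i^{\rm out}=\sum\lambda_iu_i^{\rm in}$. Finally,
$$\sum_i|(\mathsf Ku)_i|\le\sum_{i\neq j}K_{ij}(u_i+u_j)\le2\kappa\sum_i\lambda_iu_i=4\kappa\sum_i\lambda_iu_i^{\rm in}.\qedhere$$
\end{proof}

We turn to the chemical. The operator $-A$ is self-adjoint and bounded below by $b$. It is associated with the following form on $H^1(\A)$:
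$$\mathfrak a(\phi,\psi)=\int_\A(D\phi_x\psi_x+b\phi\psi)\,dx+\frac12\sum_N\sum_{i,j}\alpha_{ij}(\phi_i-\phi_j)(\psi_i-\psi_j)(N).$$
The node terms are nonnegative whenever $\psi$ is a nondecreasing function of $\phi$.

\begin{lemma}\label{heat}
For $t>0$,
\begin{gather*}
\|e^{tA}w\|_\infty\le e^{-bt}\|w\|_\infty,\qquad
\|e^{tA}w\|_{W^{1,\infty}}\le Ce^{-bt}\|w\|_{W^{1,\infty}},\\
\|e^{tA}w\|_{W^{1,\infty}}\le Ct^{-3/4}e^{-bt/2}\|w\|_2 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\psi=e^{bt}e^{tA}w$. The first bound follows by testing the equation for $\pm\psi$ with $(\pm\psi-\|w\|_\infty)_+$. On each arc $\psi_x$ solves the heat equation, and by \eqref{KC} its boundary values are at most $C\|w\|_\infty$. The maximum principle gives the second bound. The third follows from the spectral theorem and the inequality $\|\cdot\|_{W^{1,\infty}}^2\le C\|\cdot\|_{H^1}\|\cdot\|_{H^2}$.
\end{proof}

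The Green function is characterized by $\mathfrak a(G(\cdot,y),\psi)=\psi(y)$ for all $\psi\in H^1(\A)$. Here $y$ may also be an endpoint of a specified arc. The function $G$ is symmetric, bounded and nonnegative, and $DG_{xx}=bG-\delta_y$ inside the arcs. A gradient bound similar to the next one was obtained for trees in \cite{G1}.

\begin{lemma}\label{green}
We have $D_i|\pa_xG(x,y)|\le1$ for $x\in I_i$, $y\neq x$, and
$$\min_i\frac{D_i\beta_i}a\le M_*\le2\min_i\frac{D_i\beta_i}a .$$
The first inequality for $M_*$ is an equality if the minimum is attained on an external arc.
\end{lemma}
\begin{proof}
Fix an interior point $x\ne y$, and test with $\psi=\min\{1,(G(\cdot,y)-G(x,y))_+/\rho\}$. All the terms of $\mathfrak a$ are nonnegative, and their sum is at most $1$. As $\rho\to0$, a small neighbourhood of $x$ contributes $D_i|\pa_xG(x,y)|$. This proves the gradient bound.

Since $\pa_xG$ jumps by $1/D_i$ at $x=y$, the supremum in \eqref{Mstar} is at least $1/(2D_i)$. If $0$ is an external point of $I_i$ and $0<y<x$, then $D_i\pa_xG(x,y)=b\int_0^xG-1$, which tends to $-1$ as $x\to0$.
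\end{proof}

\section{Local existence}

Let $A_1(u,v)=-\lambda(v_x,u_x)$, with domain the pairs in $H^1(\A)^2$ which satisfy \eqref{bc} and \eqref{TC}. This operator is m-dissipative in $L^2(\A)^2$ \cite[Section 4]{GN}. By a \emph{solution} we mean one in the class used in \cite{GN}:
$$U=(u,v)\in C([0,T);D(A_1))\cap C^1([0,T);L^2),\quad \phi\in C([0,T);D(A))\cap C^1([0,T);L^2).$$
We need the following supplement to the local theory of that paper.

\begin{prop}\label{loc}
Every datum in $D(A_1)\times D(A)$ has a maximal solution. It is unique among the mild solutions with $U\in C_tL^2$ and $\phi\in C_tW^{1,\infty}$. If its existence time is finite, then $\|\phi_x(t)\|_\infty$ is unbounded.
\end{prop}
\begin{proof}
By Lemma \ref{heat}, the Duhamel formulas define a contraction in a ball of $C_tL^2\times C_tW^{1,\infty}$. The time of existence depends only on $\|U_0\|_2+\|\phi_0\|_{W^{1,\infty}}$.

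Let $\Delta$ denote a time increment of step $k$. As the data belong to the domains,
\begin{align*}
\|\Delta\phi_x(t)\|_\infty&\le Ckt^{-3/4}+C\int_0^t(t-s)^{-3/4}\|\Delta u\|_2\,ds,\\
\|\Delta U(t)\|_2&\le Ck+C\int_0^t\big(\|\Delta U\|_2+\|\Delta\phi_x\|_\infty\big)\,ds .
\end{align*}
Gronwall's lemma gives $\|\Delta U\|_2\le Ck$ and $\|\Delta\phi_x\|_\infty\le Ckt^{-3/4}$. So the sources $u\phi_x-\beta v$ and $au$ belong to $W^{1,1}_tL^2$. For an m-dissipative generator, a mild solution with such a source and with datum in the domain is classical \cite[Section 4.1]{CH}.

Finally, a bound on $\|\phi_x\|_\infty$ over a finite time interval gives a bound on $\|U\|_2$ and then on $\|\phi\|_{W^{1,\infty}}$. The solution can therefore be continued.
\end{proof}

\section{Global existence}

In this section $\kappa\le1$, and we consider the solution with an admissible datum of mass $M$. Constants do not depend on $\ep$, on the $K_{ij}$, or on the datum.

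\begin{prop}\label{pos}
If $|\phi_x|\le\beta$ on $[0,t_1]$, then $u^\pm\ge0$ on $[0,t_1]$. At each node, the integral of $\sum_i|\lambda_iv_i(N,t)|$ over any subinterval of length at most $1$ is bounded by $C\kappa M$.
\end{prop}
\begin{proof}
Use \eqref{pm} to differentiate $\int_\A[(u^+)_-+(u^-)_-]\,dx$. The source terms give a nonpositive contribution, because the turning rates are nonnegative. Each node contributes $\sum_i\lambda_i[(u_i^{\rm out})_--(u_i^{\rm in})_-]$, which is nonpositive by Lemma \ref{scat}. Hence $u^\pm\ge0$.

Let $w$ be the population on $I_i$ which moves towards $N$. Let $\zeta$ be affine, equal to $1$ at $N$ and to $0$ at the other end. Then
$$\frac d{dt}\int_{I_i}\zeta w\,dx+\lambda_iu_i^{\rm in}(N,t)\le\Big(\frac{\lambda_i}{L_i}+\beta_i\Big)M .$$
Integrate in time and apply Lemma \ref{scat}.
\end{proof}

\begin{prop}\label{quasi}
Under the same assumption, $\|(\phi-a\G u)_x\|_\infty\le C(\ep+\kappa)M$ on $[0,t_1]$.
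\end{prop}
\begin{proof}
The function $\psi=\phi-a\G u$ solves $\psi_t=A\psi-a\G u_t$, with $\psi(0)=0$. Integrating by parts,
$$\G u_t=\int_\A\lambda\,\pa_yG(\cdot,y)\,v(y,t)\,dy-\sum_N\sum_i\sigma_i\lambda_iv_i(N,t)\,G(\cdot,N_i),$$
where $N_i$ is the node $N$ regarded as an endpoint of $I_i$. The integral is bounded by $C\ep M$, since $|v|\le u$. The functions $G(\cdot,N_i)$ belong to $W^{1,\infty}(\A)$. By Lemma \ref{heat},
$$\|\psi_x(t)\|_\infty\le C\int_0^te^{-b(t-s)/2}\Big(\frac{\ep M}{(t-s)^{3/4}}+\sum_{N,i}|\lambda_iv_i(N,s)|\Big)ds,$$
and Proposition \ref{pos} gives the result.
\end{proof}

\begin{theo}[Global existence]\label{GE}
There is a constant $C_0$ such that, if $\kappa\le1$ and
$$M\big(1+C_0(\ep+\kappa)\big)<M_*,$$
then every admissible datum of mass $M$ has a global solution. It satisfies $|v|\le u$ and $|\phi_x|<\beta$ at all times.
\end{theo}
\begin{proof}
If $u\ge0$, then $|a(\G u)_x|\le\beta M/M_*$ by \eqref{Mstar}. In particular $|\phi_x|<\beta$ at $t=0$. As long as $|\phi_x|\le\beta$, the two propositions give
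$$\|\phi_x/\beta\|_\infty\le\frac M{M_*}\big(1+C_0(\ep+\kappa)\big)<1 .$$
By continuity this bound persists, and Proposition \ref{loc} applies.
\end{proof}

No bound on the derivatives of the data is required. Note also that, on an interval, the constant state becomes linearly unstable when $aM/L>\lambda(b+D\pi^2/L^2)$, that is, at a mass of order $\ep$. So Theorem \ref{GE} reaches far beyond the onset of aggregation.

\section{Reduction to a steering problem}

Let $f,g$ be smooth functions with compact support in the interior of the arcs, with $|g|\le f$. Put
$$p=a(\G f)_x,\qquad \Gamma=\frac{p-\beta}2,\qquad \bar\gamma=\max_\A\frac{|p|-\beta}2 .$$
We assume for now that there is an interior point $x_0$ of $I_1$ such that
\begin{equation}\label{x0}
|g(x_0)|<f(x_0),\qquad \gamma:=\Gamma(x_0)>0,\qquad \bar\gamma\le(1+\vartheta/12)\,\gamma .
\end{equation}
Here $\vartheta\in(0,1/2)$ is a numerical constant, which is fixed in the proof of Proposition \ref{fix}. The parameter $\ep$ is small from now on. We set
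$$h=\ep^\vartheta,\qquad T=\frac3\gamma\log\frac1\ep,\qquad\tau=T-t,\qquad W_j(\tau)=e^{-\gamma\tau}(1+\tau^{-j})\quad(j>0).$$
Thus $e^{-\gamma T}=\ep^3$ and $e^{(\bar\gamma-\gamma)T}\le h^{-1/4}$. The weights satisfy
$$W_iW_j\le CW_{i+j},\qquad W_i\le2W_j\ \ (i\le j),\qquad\int_\tau^\infty W_{j+1}\le CW_j .$$

We first work on $\delta\le\tau\le T$, with $0<\delta\le h/4$, and let $\delta\to0$ at the end. Constants $C$ may depend on $f,g$, but not on $\ep$, on $\delta$, or on the source $E$ introduced below. We write $X\lesssim Y$ if $|X|\le Ch^{-k}Y$, where $k$ is a \emph{numerical} constant, independent of $f,g$ and $\vartheta$. In particular, every fixed power of $T$ is $\lesssim1$.

\begin{lemma}\label{app}
There are smooth functions $\bar u,\bar v,\bar\phi$, with initial values $f,g,a\G f$, which satisfy the first and third equations of \eqref{eq} and all the boundary and transmission conditions. The functions $\bar u$, $\bar v$ and $R=\bar v_t+\lambda\bar u_x-\bar u\bar\phi_x+\beta\bar v$ are supported in $\mathrm{supp}\,f$. On $[0,T]$,
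$$\|R\|_{C^1}\lesssim\ep^5,\qquad\|\bar\phi_x-p\|_{C^1}\lesssim\ep,\qquad\|(\bar u,\bar v,\bar\phi,\bar\phi_t)\|_{C^1}\lesssim1 .$$
\end{lemma}
\begin{proof}
Put $u^{(-1)}=0$, $u^{(0)}=f$, $\phi^{(0)}=a\G f$, and solve successively
\begin{gather*}
v^{(j)}_t+\beta v^{(j)}=\sum_{i=0}^ju^{(i)}\phi_x^{(j-i)}-\bar\lambda u_x^{(j-1)},\\
u_t^{(j+1)}=-\bar\lambda v_x^{(j)},\qquad\phi_t^{(j+1)}=A\phi^{(j+1)}+au^{(j+1)},
\end{gather*}
with $v^{(0)}(0)=g$ and all other new initial values equal to zero. By induction $u^{(j)}$ and $v^{(j)}$ are smooth and supported in $\mathrm{supp}\,f$, so they belong to the domain of every power of $A$. All derivatives of all three functions grow at most polynomially in $t$. Take $\bar v=\sum_{j\le4}\ep^jv^{(j)}$ and $(\bar u,\bar\phi)=\sum_{j\le5}\ep^j(u^{(j)},\phi^{(j)})$.
\end{proof}

Choose in the interior of each arc an interval $J=[x^-,x^+]$ containing the support of $f$, and let $J(t)=[x^--\lambda t,x^++\lambda t]$. Since $\ep T\to0$, these intervals remain in a fixed compact interval $J^*$ inside the arc. We look for a solution $(\bar u+\tilde u,\bar v+\tilde v,\bar\phi+\tilde\phi)$ with
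\begin{equation}\label{pert}
\tilde u=-\frac Da\,m_x,\quad\tilde v=-\frac Da\,n_x,\qquad
\tilde\phi_t=A\tilde\phi+a\tilde u,\quad\tilde\phi(0)=a\G\tilde u(0).
\end{equation}
We require that $m=0$ outside $J(t)$, that $n=0$ to its right, and that $n_x=0$ to its left. Put
$$r=\frac{n+m}2,\qquad l=\frac{n-m}2,\qquad P=\tilde\phi_x-m,\qquad\omega=\bar\phi_{xx}+\frac aD\bar u=\frac{\bar\phi_t+b\bar\phi}D .$$
Let $y=(x-x_0)/\lambda$ on $I_1$, let $y=x/\lambda$ on the other arcs, and write $\pa_\pm=\pa_t\pm\pa_y$. Integrating the first two equations of \eqref{eq} from $x$ to $L$, we find that they are equivalent to
\begin{equation}\label{rl}
\pa_+r=\pa_-l=S:=S_0+E,\qquad S_0=\frac{m^2}4+\Gamma r-(\Gamma+\beta)l,\qquad m=r-l,
\end{equation}
where $E$ is equal to
\begin{equation}\label{E}
E^*:=\frac m2(\bar\phi_x-p+P)+\frac12\int_x^L\Big(m(\omega+P_x)+\frac aD(\bar uP-R)\Big)dx' .
\end{equation}

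We extend each arc to the whole line. Outside $J^*$, where $m=0$, we cut off $p$ smoothly. Then $(|p|-\beta)/2\le\bar\gamma$ and $|\pa_y^j\Gamma|\le C\ep^j$ on $\R$. Let $\E$ be the set of continuous functions $E$, with one component for each arc, which vanish to the right of $J(t)$, are independent of $x$ to its left, and satisfy, in the sense of distributions,
\begin{equation}\label{Eb}
|\pa_y^jE|\le\ep^{1/2}W_{j+2},\qquad j=0,1,2 .
\end{equation}
We shall solve \eqref{rl} for a given $E\in\E$, and then obtain $E=E^*$ by a fixed point argument.

\smallskip
\emph{The reference profile.} In the coordinates $\xi=y-t$ and $\tau$ we have $\pa_+=-\pa_\tau$ and $\pa_-=-\pa_\tau-2\pa_\xi$. Let $q=1.1$ and $d=q\tau+\xi$. Then
$$\pa_+\frac1d=\frac q{d^2},\qquad\pa_-\frac1d=\frac{q+2}{d^2},\qquad\pa_\pm\frac1\tau=\frac1{\tau^2}.$$
So $(r,l)=(\sr_*,\sll_*)/d$ solves $\pa_+r=\pa_-l=m^2/4$ if
$$\sr_*=q(q+2)^2,\qquad\sll_*=q^2(q+2),\qquad\sm_*=\sr_*-\sll_*=2q(q+2).$$
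This is one of the solutions of \cite{GLM}. On $\xi=0$ it has $\tau r=9.61$, $\tau l=3.41$ and $\tau m=6.2$. The value of $q$ is chosen so that $\tau l<4$ and $\tau m>6$ there. The first inequality will exclude an earlier singularity. The second will make the initial data regular.

Fix a small numerical constant $\nu>0$. Within distance $\nu$ of $(\sr_*,\sll_*)$ there are pairs $(\ov\sr,\ov\sll)$ and $(\un\sr,\un\sll)$, with differences $\ov\sm=\ov\sr-\ov\sll$ and $\un\sm=\un\sr-\un\sll$, such that
\begin{equation}\label{bar}
q\ov\sr<\frac{\ov\sm^2}4<(q+2)\ov\sll,\qquad
q\un\sr>\frac{\un\sm^2}4>(q+2)\un\sll,\qquad\un\sr<\sr_*<\ov\sr .
\end{equation}
Indeed, take $\sm$ slightly larger or slightly smaller than $\sm_*$, take $\sll$ strictly between $\sm^2/(4(q+2))$ and $\sm^2/(4q)-\sm$, and put $\sr=\sll+\sm$. We write $\ov r=\ov\sr/d$, $\un l=\un\sll/d$, and so on.

Next fix $\eta\in(0,\nu)$ such that $17\eta$ is less than each of the gaps in \eqref{bar}. Then fix $\tau_1\in(0,1)$, independent of $\ep$, such that for small $\ep$
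\begin{equation}\label{small}
|S-m^2/4|\le\eta/\tau^2\qquad\text{whenever }\ \tau\le\tau_1,\ \ |r|,|l|\le11/\tau,\ \ |E|\le2\ep^{1/2}W_2 .
\end{equation}

\smallskip
\emph{The steering problem.} Choose a smooth function $\Theta(z)\ge\max\{1,z/3,-z/(2\nu)\}$, equal to this maximum on $[-\nu,2]$ and outside $[-4\nu,4]$. We take it nonincreasing for $z\le0$, and with $0\le\Theta'\le1/2$ for $z\ge0$. Put $\theta(\xi)=\delta\,\Theta(\xi/\delta)$.

Choose also a smooth target $F(\xi)$, of the form $\delta^{-1}\Phi(\xi/\delta)$, with
$$F=\frac{\sr_*}{q\theta+\xi}\ \text{ for }\xi\ge0,\qquad F=\frac3\theta\ \text{ for }\xi\le-\nu\delta,\qquad2.5\le\theta F\le10 .$$
Then $|\theta^{(j)}|\le C\theta^{1-j}$ and $|F^{(j)}|\le C\theta^{-1-j}$. Moreover $\theta F\le3.41$ wherever $\theta>\delta$.

The \emph{strip} is the set $|\xi|\le2h$ over the arc $I_1$. Let $\Omega$ be the part of the strip where $\tau\ge\theta(\xi)$. In $\Omega$ we have $-2\nu\tau\le\xi\le3\tau$. Let $\chi(\xi)\in[0,1]$ be a smooth cut-off at scale $h$, equal to $1$ for $|\xi|\le h$ and supported in $|\xi|<2h$.

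The steering problem consists of \eqref{rl} with the following conditions:
\begin{equation}\label{steer}
l=0\ \text{ at }t=0,\qquad r=\chi\hat r\ \text{ at $t=0$ on the strip},\qquad r=0\ \text{ at $t=0$ elsewhere}.
\end{equation}
Here $\hat r$ is defined in $\Omega$ by solving, backward in time on each line $\xi=$ const,
\begin{equation}\label{rhat}
\pa_+\hat r=S(\hat r,l),\qquad\hat r=F+e\ \text{ at }\tau=\theta(\xi),\qquad e(\xi,\tau)=\int_\tau^TE(\xi,s)\,ds .
\end{equation}
In particular $r=\hat r$ in $\Omega\cap\{|\xi|\le h\}$. The small correction $e$ will spare us any time derivative of $E$.

We temporarily replace $m^2/4$ by a smooth, globally Lipschitz function $H(m)$, with $0\le H(m)\le m^2/4$ and equality for $|m|\le22/\delta$. The estimates will show that this changes nothing.

\begin{lemma}\label{volt}
If $E$ is bounded, continuous and zero for large $y$, then the steering problem has a unique continuous solution which vanishes for large $\xi$. It depends continuously on $E$ in the uniform norm, on bounded sets. It is smooth if $E$ is smooth.
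\end{lemma}
\begin{proof}
For fixed $\xi$, the function $r(\xi,\cdot)$ is obtained by solving one or two scalar differential equations. It is therefore a Lipschitz function of $l(\xi,\cdot)$ and $E(\xi,\cdot)$ in $C([\delta,T])$. The remaining equation is
$$l(\xi,\tau)=\int_0^{T-\tau}S(\xi+2s,\tau+s)\,ds .$$
This is a Volterra equation in $\xi$, and it is solved from right to left by successive approximations. If $E$ is smooth we can differentiate it in $\xi$, and \eqref{rl} gives the derivatives in $\tau$.
\end{proof}

\section{A priori estimates}

In this section $(r,l)$ solves the steering problem. The source $E$ is smooth, vanishes for large $y$, and satisfies \eqref{Eb} with an additional factor $2$. By mollification and Lemma \ref{volt}, the estimates then extend to every $E\in\E$. On the arcs other than $I_1$ the strip and $\Omega$ are empty, and the same proofs apply.

\begin{lemma}\label{lin}
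For $0\le t\le T$, the solution operator of $\pa_+r=\pa_-l=\Gamma r-(\Gamma+\beta)l$ has norm at most $CT^2e^{\bar\gamma t}$ in $L^\infty(\R)^2$.
\end{lemma}
\begin{proof}
Suppose first that $p$ is constant. After division by $e^{(py-\beta t)/2}$, the system becomes $\pa_+r=-(\Gamma+\beta)l$, $\pa_-l=\Gamma r$. This is the Klein--Gordon equation with $\mu^2=(p^2-\beta^2)/4$.

By Riemann's formula, its solution is the sum of free transport and a convolution over $|z|\le t$. Since $|J_0(\zeta)|$ and $|J_1(\zeta)/\zeta|$ are at most $e^{|\mathrm{Im}\,\zeta|}$, the kernel is bounded by $C(1+t)\exp(|\mathrm{Im}\,\mu|\sqrt{t^2-z^2})$. In the original variables the exponent is
$$\frac{pz-\beta t}2+|\mathrm{Im}\,\mu|\sqrt{t^2-z^2}\le\frac{(|p|-\beta)_+}2\,t .$$
For $|p|\le\beta$ this is the Cauchy--Schwarz inequality. So the norm is at most $C(1+t)^2e^{\bar\gamma t}$.

In general, $\Gamma$ differs from a constant by $O(\ep T)$ on each backward cone. Duhamel's formula absorbs the difference, because $\ep T^4\to0$.
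\end{proof}

\begin{prop}\label{sup}
The following estimates hold.
\begin{itemize}
\item[(i)] For $\tau\ge\tau_1$ we have $|r|+|l|\le Ce^{-\gamma\tau}$, and $0<\hat r\le Ce^{-\gamma\tau}$ on the strip.
\item[(ii)] For $\tau\le\tau_1$ we have $-2\eta\le\tau l\le3.7$ and $-2\eta\le\tau r\le11$. Moreover $2\le\tau\hat r\le11$ in $\Omega$, and $\tau r\le3.7$ outside $\Omega$.
\item[(iii)] In $\Omega\cap\{|\xi|\le2\nu\tau,\ \tau\le\nu h\}$ we have $\tau l=3.41+O(\nu)$, with a numerical constant.
\end{itemize}
\end{prop}
\begin{proof}
On the strip, let $r^\sharp$ solve $\pa_+r^\sharp=\Gamma r^\sharp+H(m)$, with $r^\sharp=r$ at $t=0$. Put $r^\sharp=0$ elsewhere, and $r^\flat=r-r^\sharp$. Let $\Omega_+$ and $\Omega_-$ be the parts of $\Omega\cap\{\tau\le\tau_1\}$ where $\xi\ge0$ and $\xi\le0$. We claim that
\begin{itemize}
\item[(a)] $|r^\flat|+|l|\le h^{1/2}e^{-\gamma\tau}$ for $\tau\ge\tau_1$;
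\item[(b)] $-2\eta\le\tau l\le3.7$ for $\tau\le\tau_1$, and $\tau l\le1/2$ if also $\xi\ge2h$;
\item[(c)] $l\le\ov l$ in $\Omega_+$, and $l\ge\un l-5/h$ in $\Omega_+\cap\{\xi\le h\}$.
\end{itemize}
These hold for large $\xi$, where the solution vanishes. We assume them for $\xi\ge\xi_0$ and prove that they are strict there. By continuity they then hold for all $\xi$. Note that the region $\xi\ge\xi_0$ contains the backward cone of each of its points.

Most of the steps use \eqref{small} to exclude a first contact with a barrier along a characteristic. We follow $\hat r$ in the direction of increasing $\tau$, and $r,l$ in the direction of decreasing $\tau$.

\smallskip
\emph{Step 1: bounds for $\hat r$.} Since $|e|\le C\ep^{1/2}/\tau$, we have $2<\tau\hat r<11$ at $\tau=\theta$. If $\tau\hat r=11$ at some $\tau\le\tau_1$, then $\tau^2S\ge7.3^2/4-\eta>11$ by (b). If $\tau\hat r=2$, then $\tau^2S\le2.1^2/4+\eta<2$. Neither can be a first contact, so $2\le\tau\hat r\le11$ up to $\tau_1$.

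For $\tau\ge\tau_1$ put $\varrho=e^{\gamma\tau}\hat r$. On the strip $\Gamma=\gamma+O(\ep T)$. By (a),
$$\varrho_\tau=O(\ep T)\varrho-e^{\gamma\tau}H(\hat r-l)+O(h^{1/2}).$$
As long as $\varrho>0$, this gives first $\varrho\le C$, and then $\varrho_\tau\ge-C(\ep T+e^{-\gamma\tau})\varrho-Ch^{1/2}$. Since $h^{1/2}T\to0$, the function $\varrho$ stays between two positive constants.

\smallskip
\emph{Step 2: bounds for $r$.} At $t=0$ we have $0\le r\le\hat r$ on the strip. Hence $r^\sharp\ge0$, and $r\le\hat r$ in $\Omega$. So $r\ge r^\flat$, and (i) follows from (a).

For $\tau\le\tau_1$ we have $\tau^2S\ge-\eta$, which gives $\tau r>-2\eta$. A right characteristic enters the complement of $\Omega$ in $\{\tau\le\tau_1\}$ with $\tau r\le3.5$. This happens either at $\tau=\tau_1$, or at $\tau=\theta>\delta$, where $\theta F\le3.41$. At a contact with $3.7/\tau$ we would have
\begin{equation}\label{37}
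\tau^2S\le(3.7+2\eta)^2/4+\eta<3.7 .
\end{equation}
Hence $\tau r<3.7$ outside $\Omega$. The same argument, with $1/2$ in place of $3.7$, gives $\tau r<1/2$ for $\xi\ge2h$.

\smallskip
\emph{Step 3: proof of (a).} The pair $(r^\flat,l)$ has zero initial data and solves the system of Lemma \ref{lin} with sources. Both equations contain $E$ and, outside the strip, $H(m)$. For $\tau\ge\tau_1$ these terms are at most $Che^{-\gamma\tau}$.

The equation for $l$ also contains the term $\Gamma r^\sharp+H(m)$ on the strip, which is at most $Ce^{-\gamma\tau}$. Let $l^1$ be the integral of this term along left characteristics. These cross the strip in time $2h$, so $|l^1|\le Che^{-\gamma\tau}$. Thus $(r^\flat,l-l^1)$ solves the linear system with sources bounded by $Che^{-\gamma\tau}$. Lemma \ref{lin} gives
$$|r^\flat|+|l|\le ChT^3e^{(\bar\gamma-\gamma)T}e^{-\gamma\tau}\le CT^3h^{3/4}e^{-\gamma\tau},$$
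which improves (a).

\smallskip
\emph{Step 4: proof of (c).} In $\Omega_+$ we have $d\le4.1\tau$, so the error in \eqref{small} is at most $17\eta/d^2$. Since $0\le\theta'\le1/2$, a left characteristic traced backward from $\Omega_+$ stays in $\Omega_+$ until it meets $\xi=2h$ or $\tau=\tau_1$.

At $\tau=\theta$ we have $\hat r<\ov r$. At a contact $\hat r=\ov r$, the bound $l\le\ov l$ gives $\hat r-l\ge\ov m$. Then $S>\pa_+\ov r$ by \eqref{bar}, and this excludes the contact. So $r\le\hat r<\ov r$ in $\Omega_+$.

On $\xi=2h$ and on $\tau=\tau_1$ we have $l<\ov l$, by (b) and (a). At a contact $l=\ov l$, the bounds $-2\eta/\tau\le r\le\ov r$ give
$$|m|\le\max\{\ov m,\ \ov l+2\eta/\tau\}=\ov m .$$
Then $S<\pa_-\ov l$ by \eqref{bar}. Hence $l<\ov l$ in $\Omega_+$.

Now let $\xi\le h$, so that $r=\hat r>0$. At $\tau=\theta$ we have $r>\un r$. At a contact $r=\un r-5/h$, the lower bound in (c) gives $m\le\un m$, while $m\ge-\ov l\ge-\un m$. Then $S<\pa_+\un r$, which excludes the contact. So $r>\un r-5/h$.

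On $\xi=h$, where $\tau\ge h/3$, and on $\tau=\tau_1$, we have $\un l-5/h<-1/h<l$. At a contact $l=\un l-5/h$ we would have $m\ge\un m$, and therefore $S>\pa_-\un l$. This proves (c) with strict inequalities.

\smallskip
\emph{Step 5: proof of (b) and (iii).} The bounds $\tau l>-2\eta$, and $\tau l<1/2$ for $\xi\ge2h$, follow as in Step 2. In $\Omega_+$ we have $\tau l\le\tau\ov l\le3.5$.

Take a point of $\Omega_-$ and trace its left characteristic backward. It stays in $\Omega_-$ and reaches $\xi=0$ or $\tau=\tau_1$ within time $\nu\tau$. Along it $|S|\le32/\tau^2$. So $l$ changes by at most $32\nu/\tau$, and $\tau l\le3.6$ in $\Omega_-$. Outside $\Omega$, inequality \eqref{37} then gives $\tau l<3.7$.

This proves (a)--(c), and with them (i) and (ii). For $\xi\ge0$, statement (iii) follows from (c). For $\xi<0$ it follows from (c) on $\xi=0$ and the bound just obtained for the change of $l$.
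\end{proof}

In particular $H(m)=m^2/4$ along the solution, and $|r|+|l|\le CW_1$.

\begin{prop}\label{gain}
There is a constant $C_1$ such that $\tau m\ge6.15$ whenever $|\xi|\le h$ and $C_1\theta(\xi)\le\tau\le\nu h$.
\end{prop}
\begin{proof}
For $2\theta/\nu\le\tau\le\nu h$, Proposition \ref{sup}(iii) applies. So $\varrho=\tau r\in[2,11]$ satisfies
$$\frac{d\varrho}{d\log\tau}=\varrho-\frac{(\varrho-3.41)^2}4+O(\nu)=\frac{(\varrho-1.21)(9.61-\varrho)}4+O(\nu).$$
For small $\nu$, the right side is bounded below by a positive constant on $[2,9.6]$. Hence $\varrho\ge9.6$ after a bounded interval of $\log\tau$. Then $\tau m\ge9.6-3.41-O(\nu)\ge6.15$.
\end{proof}

\begin{prop}\label{der}
We have $|\pa_y^jr|+|\pa_y^jl|\lesssim W_{j+1}$ for $j=0,1,2$.
\end{prop}
\begin{proof}
The case $j=0$ is known. Put $Q=\Gamma+m/2$, $X=r_y$ and $Z=2l_y+S_0$. Differentiation of \eqref{rl} gives
\begin{align}
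\pa_+X&=QX-(Q+\beta)l_y+\Gamma_ym+E_y,\label{X}\\
\pa_-Z&=-(Q+\beta)Z+QS_0-\beta E+\Gamma_ym+2E_y .\label{Z}
\end{align}
For \eqref{Z} we used $\pa_-S_0=-2QX-\beta S-\Gamma_ym$; the point is that $X$ cancels. The function $\hat r_y$ satisfies \eqref{X} with $\hat r$ in place of $r$, and we write $\hat Q$ for the corresponding coefficient.

\smallskip
\emph{Integrating factors.} For $\tau\ge\tau_1$, both $Q$ and $-(Q+\beta)$ are at most $\bar\gamma+Ce^{-\gamma\tau}$. For $\tau\le\tau_1$, Proposition \ref{sup}(ii) gives $-(Q+\beta)\le C+1.9/\tau$ everywhere, and $Q\le C+1.9/\tau$ outside $\Omega$. In all cases $|Q|,|\hat Q|\le C+6/\tau$ for $\tau\le\tau_1$. So the range $\nu h\le\tau\le\tau_1$ contributes only a numerical power of $1/h$.

Therefore the forward integrating factor from $\tau'$ to $\tau\le\tau'$ is
\begin{equation}\label{fw}
\lesssim W_{1.9}(\tau)/W_{1.9}(\tau').
\end{equation}
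This holds for \eqref{Z} everywhere. It holds for \eqref{X} outside $\Omega$, and also on the whole lines $|\xi|\ge h$, where $\theta\ge h/3$.

In $\Omega$ we have $\hat Q\ge\gamma-C\ep T-Ce^{-\gamma\tau}$ for $\tau\ge\tau_1$. By Proposition \ref{gain}, $\hat Q\ge3.05/\tau$ for $C_1\theta\le\tau\le\nu h$. The range $\theta\le\tau\le C_1\theta$ contributes a bounded factor. Hence the backward integrating factor for $\hat r_y$, from $\tau'$ to $\tau\ge\tau'\ge\theta$, is
\begin{equation}\label{bw}
\lesssim W_{3.05}(\tau)/W_{3.05}(\tau').
\end{equation}

Let $j\in\{1,2\}$, so that $1.9<j+1<3.05$. Consider a scalar linear equation which satisfies \eqref{fw} or \eqref{bw}. If its starting value is $\lesssim W_{j+1}$ and its source is $\lesssim W_{j+2}$, then direct integration shows that its solution is $\lesssim W_{j+1}$.

\smallskip
\emph{First derivatives.} The source in \eqref{Z} is $\lesssim W_3$, and $Z=S_0$ at $t=0$. Hence $Z$ and $l_y$ are $\lesssim W_2$. The source in \eqref{X} is then $\lesssim W_3$.

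The function $w=\hat r-e$ satisfies $w_\tau=-S_0(\hat r,l)$ and $w(\xi,\theta(\xi))=F(\xi)$. Thus
\begin{equation}\label{bd}
w_\xi=F'+\theta'S_0(\hat r,l)\qquad\text{at }\tau=\theta(\xi).
\end{equation}
Also $|\pa_\xi^je|\le CW_{j+1}$ by \eqref{Eb}. So $\hat r_y\lesssim W_2$ at $\tau=\theta$, and \eqref{bw} extends this bound to $\Omega$.

For $|\xi|\le h$ we have $r=\hat r$ in $\Omega$, and we continue from $\tau=\theta$ by \eqref{fw}. On all the other lines we start from \eqref{steer} and use \eqref{fw}. This gives $X\lesssim W_2$.

\smallskip
\emph{Second derivatives.} Differentiate \eqref{Z} in $y$. Apart from $-(Q+\beta)Z_y$, the right side contains only $E_{yy}$ and quantities already estimated, and it is $\lesssim W_4$. At $t=0$ we have $Z_y=\pa_yS_0\lesssim W_2$. Hence $Z_y$ and $l_{yy}$ are $\lesssim W_3$. The differentiated equation \eqref{X} then has a source $\lesssim W_4$.

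Now differentiate \eqref{bd} along the curve $\tau=\theta(\xi)$. We use $w_{\xi\tau}=-\pa_\xi S_0(\hat r,l)$, $\hat r_\tau=-S(\hat r,l)$ and $l_\tau=-S(r,l)-2l_y$. This gives $w_{\xi\xi}\lesssim\theta^{-3}$ on the curve. We conclude for $\hat r_{yy}$, and then for $r_{yy}$, exactly as before.
\end{proof}

\section{Blow-up and the critical mass}

\begin{prop}\label{fix}
Assume \eqref{x0}. For small $\ep$ and every $\delta\in(0,h/4]$, there is $E\in\E$ whose steering solution satisfies $E^*=E$. Moreover $\|P\|_\infty+\|P_x\|_\infty\lesssim\ep W_1$.
\end{prop}
\begin{proof}
Let $E\in\E$, and let $(r,l)$ be the steering solution. It also solves a Cauchy problem whose data are supported in $J$. By uniqueness in domains of determinacy, $r=l=0$ to the right of $J(t)$. To the left, $r=l=r_0(t)$, where $r_0'=-\beta r_0+E$. Hence \eqref{pert} and \eqref{E} are well defined, and $E^*$ has the support properties required in $\E$. From \eqref{rl} and Proposition \ref{der},
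$$m_t=-\lambda n_x,\qquad n_t=2S-m_y\lesssim W_2,\qquad\|m(0)\|_{L^1(dx)}\lesssim\ep W_1(T).$$

\smallskip
\emph{The estimate of $P$.} The function $z=\tilde\phi_t$ solves $z_t-Az=D\lambda n_{xx}$, with $z(0)=0$. On each arc fix a smooth function $\zeta$, equal to $1$ near $0$ and to $0$ near $L$. Put $n_0(t)=n(0,t)$ and $\tilde n=n-n_0\zeta$. Then $\tilde n$ has compact support inside the arcs, so $\lambda\tilde n\in D(A)$, and
$$(\pa_t-A)(z+\lambda\tilde n)=\lambda(\tilde n_t+b\tilde n+Dn_0\zeta'').$$
The first bound of Lemma \ref{heat} gives $\|z\|_\infty\lesssim\ep W_1$.

Since $\tilde\phi(0)=\int_\A D\,\pa_yG(\cdot,y)\,m(y,0)\,dy$, integration in time gives $\|\tilde\phi\|_\infty\lesssim\ep W_1$. Now $P_x=(z+b\tilde\phi)/D$. At $x=L$ we have $P=\tilde\phi_x$, which is at most $C\|\tilde\phi\|_\infty$ by \eqref{bc} and \eqref{KC}. This proves the estimate of $P$.

\smallskip
\emph{The estimate of $E^*$.} Using $m_t=-\lambda n_x$, with $\omega$ frozen at time $t$, we get
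$$\int_x^Lm(t)\,\omega=\int_x^Lm(0)\,\omega+\lambda\int_0^t\Big(n(x,s)\,\omega(x)+\int_x^Ln(s)\,\omega_x\Big)ds\lesssim\ep W_1 .$$
The other terms of \eqref{E} are $\lesssim\ep W_2$, by Lemma \ref{app} and because $W_2\ge\ep^3$. When \eqref{E} is differentiated, the terms containing $P_x$ cancel:
$$2E^*_x=m_x(\bar\phi_x-p+P)-m\Big(p_x+\frac aD\bar u\Big)-\frac aD(\bar uP-R).$$
Since $\pa_y=\lambda\pa_x$, Proposition \ref{der} gives $\pa_y^jE^*\lesssim\ep W_{j+2}$ for $j=0,1,2$.

Let $k$ be the largest of the finitely many numerical exponents of $1/h$ which occur in these estimates. We now fix $\vartheta=1/(4k+4)$. Then $C\ep h^{-k}\le\ep^{1/2}$ for small $\ep$, and so $E^*\in\E$.

\smallskip
\emph{The fixed point.} The set $\E$ is closed and convex in the space of bounded continuous functions. For fixed $\ep$ and $\delta$, the pairs $(r,l)$ are uniformly Lipschitz and have uniformly bounded second space derivatives. So they lie in a compact subset of $C([0,T-\delta];C^1(J^*))$. By Lemma \ref{volt} and interpolation, they depend continuously on $E$ in this space.

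By Lemma \ref{heat}, $\tilde\phi\in C_tW^{1,\infty}$ depends continuously on $(r,l)$. So does $E^*$, since
$$mP+\int_x^LmP_x=-\int_x^Lm_xP .$$
The map $E\mapsto E^*$ is therefore continuous and compact, and Schauder's theorem gives a fixed point.
\end{proof}

\begin{theo}[Blow-up]\label{BU}
Let $f,g$ be smooth, with compact support in the interior of the arcs and with $|g|\le f$. Suppose that $a|(\G f)_x|>\beta$ at some point of the network. For every $\varsigma>0$ there is $\ep_0>0$ with the following property.

For all $\ep<\ep_0$ and all coefficients $K_{ij}$, there is an admissible datum with the same mass as $f$ and with
$$\|u_0-f\|_{W^{1,\infty}}+\|v_0-g\|_{W^{1,\infty}}\le\varsigma,$$
whose solution blows up at a finite time $T=O(|\log\ep|)$. For $t$ close to $T$,
$$\frac6{T-t}\le\|\phi_x(t)\|_\infty\le\frac{12}{T-t},$$
and $(T-t)^2\|u(t)\|_\infty$ stays between two positive constants. Moreover $\min_xu(x,t)\to-\infty$ as $t\to T$.
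\end{theo}
\begin{proof}
We first arrange \eqref{x0}. Choose an interior point $x_0$ where $(|p|-\beta)/2>\bar\gamma/(1+\vartheta/12)$. After renumbering the arcs and possibly reversing one of them, $x_0\in I_1$ and $p(x_0)>0$. Let $f_1\ge0$ be a smooth bump inside $I_1$, with the same mass as $f$ and with $f_1(x_0)>0$. Replace $(f,g)$ by $((1-s)f+sf_1,(1-s)g)$. For small $s>0$ this changes the pair by less than $\varsigma/2$, and \eqref{x0} holds.

For each $\delta$, Proposition \ref{fix} gives a mild solution of \eqref{eq} on $[0,T-\delta]$. Its components $u,v$ are Lipschitz and vanish near the ends of the arcs, so \eqref{TC} holds for all $K_{ij}$. All the estimates are uniform in $\delta$. By the Ascoli theorem and Lemma \ref{heat}, a subsequence converges as $\delta\to0$ to a mild solution on $[0,T)$ which satisfies the same bounds.

Its initial perturbation is $\tilde u(0)=\tilde v(0)=-(D/a)r_x(0)$. This is supported in $|x-x_0|\le2\lambda h$ and has zero integral. By Proposition \ref{der},
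$$\|\tilde u(0)\|_{W^{1,\infty}}\le C\ep^{-2}h^{-k}e^{-\gamma T}\le C\ep^{3/4}.$$
Since $|g(x_0)|<f(x_0)$, we have $|v_0|\le u_0$ for small $\ep$. Also $\phi_0=a\G u_0$ by construction. The datum is thus admissible, and by Proposition \ref{loc} we have found its solution on $[0,T)$.

We have $\phi_x=\bar\phi_x+m+P$, with $|P|\le C\ep^{3/4}/\tau$ for small $\tau$. Proposition \ref{sup} gives $\tau|m|\le11.1$. Since $\theta(0)=\delta\to0$, Proposition \ref{gain} gives $\tau m\ge6.15$ on $\xi=0$, for all $\tau\le\nu h$. This proves the bounds on $\phi_x$.

Finally, $u=\bar u-Dm_y/(a\lambda)$, and $m_y\lesssim\tau^{-2}$. The point $\xi=-3\nu\tau$ lies outside $\Omega$, so $\tau m\le3.8$ there. Between this point and $\xi=0$, the derivative $m_y$ must therefore exceed $\tau^{-2}$ somewhere. This gives the remaining statements.
\end{proof}

\begin{theo}[Critical mass]\label{CM}
For $\kappa\le1$ we have $M_c\ge M_*/(1+C_0(\ep+\kappa))$. For every $M>M_*$ there is $\ep_0>0$ such that, for all $\ep<\ep_0$ and all $K_{ij}$, some admissible datum of mass $M$ blows up in finite time. Consequently
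$$\lim_{\ep+\kappa\to0}M_c=M_* .$$
If $D$ and $\beta$ are the same on all arcs and there is an external arc, the limit is $D\beta/a$.
\end{theo}
\begin{proof}
The lower bound is Theorem \ref{GE}. Let $M>M_*$. By \eqref{Mstar} there are distinct interior points $x\in I_i$ and $y$ such that $aM|\pa_xG(x,y)|>\beta_i$. Take a smooth $f\ge0$ of mass $M$, concentrated near $y$. Then $a|(\G f)_x(x)|>\beta_i$, and Theorem \ref{BU} applies with $g=0$. The last statement follows from Lemma \ref{green}.
\end{proof}

\begin{rema}
The identification of $M_c$ is asymptotic. We do not compute it for fixed $\ep$, nor its limit when $\kappa$ stays away from zero. The blow-up data are Lipschitz, and hence in the class of \cite{GN}, but we do not claim that they are $C^\infty$ or that the blow-up is stable. As for other critical masses, Theorem \ref{CM} does not assert that every solution of mass greater than $M_*$ blows up.
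\end{rema}

\end{document}
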